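# Coloring $(2P_3,C_4)$-free graphs in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Graph Coloring can be solved in deterministic polynomial time for $(2P_3,C_4)$-free graphs. This removes the hypothesis of $C_6$-freeness from a theorem of Penev, and it determines the complexity of coloring $(sP_3,C_4)$-free graphs for every $s$. Our class contains all $(4K_1,C_4)$-free graphs and has unbounded stability number. Its clique-width remains unbounded when simplicial vertices are excluded. We show that the only further obstruction to bounded clique-width is a large homogeneous triple of cliques, and that such a triple can be simplified without changing the chromatic number.

## 1 Introduction

Graphs are simple and, except in sections 6 and 7, finite. We write $K_t$, $P_t$, and $C_t$ for the complete graph, the path, and the cycle on $t$ vertices, and $sH$ for the disjoint union of $s$ copies of $H$. A graph is *$(H_1,\dots,H_r)$-free* if it has no induced subgraph isomorphic to any $H_i$. We study the following problem.

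> **Graph Coloring**
> **Instance:** A graph $G$ and an integer $k$.
> **Question:** Is $\chi(G)\le k$?

Penev [9, 10] proved that $(2P_3,C_4,C_6)$-free graphs without simplicial vertices have bounded clique-width, and deduced that $(2P_3,C_4,C_6)$-free graphs can be colored in polynomial time. Polynomial-time algorithms are also known for $(P_6,C_4)$-free graphs [5] and for $(P_7,C_4,C_5)$-free graphs [1]. The problem is NP-complete for $(P_9,C_4)$-free graphs [5].

Since $2P_3$ is an induced subgraph of $P_7$, these results handle the $(2P_3,C_4)$-free graphs that exclude one of $C_5$, $C_6$, and $P_6$. We show that no additional exclusion is needed.

**Theorem 1.1.** *Graph Coloring can be solved in polynomial time for $(2P_3,C_4)$-free graphs.*

The problem is NP-complete for $(3P_3,C_4)$-free graphs, so we obtain a dichotomy for $(sP_3,C_4)$-free graphs (Corollary 8.2). Theorem 1.1 also covers $(4K_1,C_4)$-free graphs. This is one of the three minimal cases left open by Lozin and Malyshev [7] for forbidden induced subgraphs on at most four vertices; see [4, 12] for partial results.

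Deleting simplicial vertices does not suffice to bound clique-width in our class. To see this, take cliques $X,K,Z$ of equal size, and join $K$ to each of $X,Z$ by a half graph, using two unrelated orderings of $K$. Add adjacent vertices $o,p$, with $o$ complete to $X$ and $p$ complete to $Z$. The resulting graphs are $(4K_1,C_4)$-free and have no simplicial vertices. They encode arbitrary permutations, and so they are too numerous to have bounded clique-width. Our structural theorem says that such triples of cliques are the only difficulty.

A *homogeneous triple* of a graph $G$ is a triple $(X,K,Z)$ of disjoint, nonempty cliques such that:

- there are no edges between $X$ and $Z$;
- for each of the three cliques, every vertex outside $X\cup K\cup Z$ is adjacent to all of it or to none of it.

The triple is *large* if it contains 34 vertices with pairwise distinct closed neighborhoods in $G$.

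**Theorem 1.2.** *There is a constant $c$ such that every $(2P_3,C_4)$-free graph has a simplicial vertex, has a large homogeneous triple, or has clique-width at most $c$.*

The proof uses compactness. It gives no explicit value for $c$, and hence none for the exponent in Theorem 1.1.

### 1.1 Proof sketch

A homogeneous triple $(X,K,Z)$ determines two matroids on $K$. Its effect on the chromatic number depends on only four parameters of these matroids. When the triple is large, we can delete edges while preserving both the parameters and membership in our class. This reduces Theorem 1.1 to Theorem 1.2.

For Theorem 1.2, we first set aside a part of the graph that resembles the villas of [10]. The rest is covered by boundedly many cliques. We then pass to a limit of counterexamples and group its vertices into classes. In the limit, if two classes are neither complete nor anticomplete to each other, then *every* vertex of one has a neighbor and a nonneighbor in the other. This makes forbidden induced subgraphs easy to find. In the absence of large homogeneous triples, such classes interact only in pairs of cliques or in cyclic arrangements of four cliques. Both configurations give bounded clique-width.

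### 1.2 Paper outline

Sections 2 and 3 contain terminology and preliminary facts. Section 4 concerns homogeneous triples, and section 5 deals with large stable sets. We analyze the limit graph in section 6 and prove Theorem 1.2 in section 7. The algorithm and the dichotomy are in section 8.

## 2 Terminology and notation

We write $u\sim v$ when $u,v$ are adjacent. The open and closed neighborhoods of a vertex or a set are denoted by $N(\cdot)$ and $N[\cdot]$. A vertex is *simplicial* if its neighborhood is a clique. Vertices with the same closed neighborhood are *twins*. A *4-hole* is an induced $C_4$. The stability number and clique-width of $G$ are denoted by $\alpha(G)$ and $\operatorname{cwd}(G)$.

Disjoint sets are *complete* to each other if all edges between them are present, and *anticomplete* if none are. In either case they form a *pure* pair. A vertex $v\notin A$ is *mixed* on $A$ if it has both a neighbor and a nonneighbor in $A$. A vertex $v$, possibly in $A$, *covers* $A$ if $A\subseteq N[v]$. A *clique-cutset* is a possibly empty clique whose deletion leaves a disconnected graph.

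## 3 A few simple propositions

We use parts (a) and (b) of the next proposition throughout, usually without reference. Part (c) is the argument of Wagon [14], applied to the complement.

**Proposition 3.1.** *Let $G$ be a $C_4$-free graph.*

*(a) The common neighbors of two distinct, nonadjacent vertices form a clique.*

*(b) If $A,B$ are disjoint cliques, then the sets $N(a)\cap B$, for $a\in A$, are totally ordered by inclusion.*

*(c) $V(G)$ is the union of at most $\binom{\alpha(G)+1}{2}$ cliques.*

*Proof.* A violation of (a) or (b) gives a 4-hole. For (c), let $I$ be a maximum stable set. Each $v\in I$ forms a clique with the vertices whose only neighbor in $I$ is $v$. Every other vertex has two neighbors in $I$, and (a) applies. ∎

**Proposition 3.2** ([10, Proposition 4.7]). *A $(2P_3,C_4)$-free graph with no simplicial vertex has no clique-cutset.*

**Proposition 3.3.** *Let $G$ be a graph.*

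*(a) If $G$ has at most $d$ twin classes, then $\operatorname{cwd}(G)\le d+1$.*

*Now suppose that $V(G)$ is partitioned into sets $V_1,\dots,V_s$, each inducing a graph of clique-width at most $w$.*

*(b) Suppose that this partition has a refinement into $\ell$ parts in which parts of different $V_i$'s form pure pairs. Then $\operatorname{cwd}(G)\le \ell w$.*

*(c) Suppose that each vertex has one of four types, and that for $i<j$, adjacency between $u\in V_i$ and $v\in V_j$ depends only on the ordered pair of their types. Then $\operatorname{cwd}(G)\le 4w+4$.*

*Proof.* For (a), insert the vertices one at a time, using one label per twin class and a spare label. For (b), build each $G[V_i]$ with labels that also record the part of the refinement, and then add the missing edges. For (c), build the graphs $G[V_i]$ in order, with labels that also record the type. Reserve four more labels for the vertices of the sets already processed. ∎

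## 4 Homogeneous triples

### 4.1 Simplifying a large triple

The reduction below is analogous to the edge-deleting reductions for homogeneous *pairs* of cliques in claw-free graphs [3, 6]. Homogeneous triples of sets were used to bound clique-width in [5].

Consider two matroids on a set $K$, with rank functions $r_1,r_2$. Let $r_\cap$ be the maximum size of a common independent set. Let $r_\cup$ be the maximum size of a union of two independent sets, one from each matroid. By the matroid intersection and union theorems (see [13]), both numbers can be computed in polynomial time, and
$$
r_\cap=\min_{A\subseteq K}\big(r_1(A)+r_2(K\setminus A)\big),\qquad
r_\cup=\min_{A\subseteq K}\big(|K\setminus A|+r_1(A)+r_2(A)\big). \tag{1}
$$
We call $r_1(K),r_2(K),r_\cap,r_\cup$ the *parameters* of the two matroids.

**Proposition 4.1.** *Let $0\le i\le\min\{s,t\}$ be integers. There are sets $S,T$, independent in the first and second matroid respectively, with $|S|=s$, $|T|=t$, and $|S\cap T|=i$, if and only if*
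$$s\le r_1(K),\qquad t\le r_2(K),\qquad i\le r_\cap,\qquad s+t-i\le r_\cup .$$

*Proof.* Necessity is clear. For sufficiency, consider pairs of independent sets of sizes $s$ and $t$. Extending a common independent set of size $i$ gives a pair whose intersection has size at least $i$.

Next, take bases whose union has size $r_\cup$. They have subsets of sizes $s,t$ whose union has size $\min\{s+t,r_\cup\}$. The intersection of this pair has size at most $i$.

We can pass from one pair to the other by single exchanges. Each exchange changes the size of the intersection by at most one, so the value $i$ is attained. ∎

**Lemma 4.2.** *There is a polynomial-time algorithm that takes a $(2P_3,C_4)$-free graph $G$ and either determines that $G$ has no large homogeneous triple, or returns a $(2P_3,C_4)$-free proper spanning subgraph $G'$ of $G$ with $\chi(G')=\chi(G)$.*

*Proof.* We first search for a large triple. Guess 34 pairwise nontwin vertices of it, one vertex from each of its cliques, and the cliques to which these vertices belong. Then enlarge the current sets $X,K,Z$ by the following rules for as long as possible:

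- an outside vertex mixed on $X$ or $Z$ is added to $K$;
- an outside vertex mixed on $K$ is added to $X$ if it has a neighbor in $X$, and to $Z$ otherwise.

For a correct guess, this process stays inside the sought triple and ends with a large homogeneous triple. So we may assume that we have found such a triple $(X,K,Z)$.

Call a subset of $K$ independent in $M_X$ if its vertices can be matched to distinct nonneighbors in $X$. This is a transversal matroid. By Kőnig's theorem, its rank function is
$$r_X(A)=\min\big\{|A\setminus Q|+|X\setminus Q| : Q\subseteq X\cup K\text{ is a clique}\big\}.\tag{2}$$
Define $M_Z$ in the same way. Substituting (2) into (1), we see that the minima defining the four parameters are attained using at most three cliques in $X\cup K$ and at most three cliques in $Z\cup K$.

Mark a vertex of $X$ with smallest neighborhood in $K$. For each of the chosen cliques $Q$ that meets $X$, also mark a vertex of $Q\cap X$ with smallest neighborhood in $K$. For every $x\in X$, shrink $N(x)\cap K$ to the largest $K$-neighborhood of a marked vertex that it contains. Do the same for $Z$, and call the resulting graph $G'$.

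Deleting edges cannot decrease a parameter. The chosen cliques survive in $G'$, so no parameter increases either. To find marks that preserve the parameters, the algorithm simply tries all choices of at most eight vertices.

In $G'$, every vertex of $X\cup Z$ is marked or is a twin of a marked vertex. Thus $G'$ is obtained from an induced subgraph of $G$ by adding twins. Since neither $2P_3$ nor $C_4$ has a pair of twins, $G'$ is $(2P_3,C_4)$-free. The triple meets at most $4+5\cdot5+4=33$ twin classes of $G'$, and so $G'\ne G$.

It remains to turn a proper coloring of $G'$ into one of $G$. Let $S$ and $T$ be the sets of vertices of $K$ whose colors appear on $X$ and on $Z$, respectively. They are independent in the two matroids of $G'$. By Proposition 4.1, there are independent sets $S_0$ of $M_X$ and $T_0$ of $M_Z$ with
$$|S_0|=|S|,\qquad |T_0|=|T|,\qquad |S_0\cap T_0|=|S\cap T|.$$
Permute the colors on $K$ so that $S_0$ receives the colors of $S$, and $T_0$ those of $T$. Then permute the colors on $X$ so that each vertex of $S_0$ shares its color with its matched nonneighbor. Do likewise for $Z$ and $T_0$. The sets of colors used on $X$, $K$, and $Z$ have not changed, so we obtain a proper coloring of $G$. ∎

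### 4.2 Growing a triple

In this subsection, $G$ is a $(2P_3,C_4)$-free graph and $op$ is an edge of $G$. Set
$$V_o=N(o)\setminus N[p],\qquad V_p=N(p)\setminus N[o],\qquad V_0=V(G)\setminus(N[o]\cup N[p]).$$
Since $G$ is $C_4$-free, $V_o$ is anticomplete to $V_p$.

Fix $k_0\in V_0$, $x^+,x^-\in V_o$, and $z^+,z^-\in V_p$ such that $k_0$ is adjacent to $x^+,z^+$ and nonadjacent to $x^-,z^-$. For $X\subseteq V_o$ and $Z\subseteq V_p$, write $X^*=X\cup\{x^+,x^-\}$ and $Z^*=Z\cup\{z^+,z^-\}$.

A *seed* is a triple $(X,K,Z)$ with $X\subseteq V_o$, $k_0\in K\subseteq V_0$, and $Z\subseteq V_p$, such that $X^*,K,Z^*$ are cliques and the following hold.

- **(S1)** Every vertex of $X\cup Z$ is mixed on $K$. Each of $X,Z$ contains two vertices with different neighborhoods in $K$.
- **(S2)** Every vertex mixed on $K$ lies in $V_o\cup V_p$.
- **(S3)** Every vertex mixed on $X^*$ or on $Z^*$ lies in $V_0$ and covers $K$.
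- **(S4)** If $v\in V_o$ is mixed on $K$, then $v$ has both a neighbor and a nonneighbor among the vertices of $K$ that are mixed on $Z^*$. The same holds with $V_p,X^*$ in place of $V_o,Z^*$.

**Lemma 4.3.** *Every seed is contained, coordinatewise, in a homogeneous triple.*

*Proof.* Extend the given seed to a maximal seed $(X,K,Z)$. Note that a vertex mixed on $Z^*$ forms an induced $P_3$ with two vertices of $Z^*$.

**Claim 4.3.1.** *Every $u\in V_o$ covers $X^*$.*

*Proof of Claim 4.3.1.* Otherwise, $u$ is anticomplete to $X^*$, by (S3). Since the common neighbors of $o,k_0$ form a clique, $u\not\sim k_0$. Now $u,o,x^-$ and $k_0,z^+,z^-$ form a $2P_3$. ◆

**Claim 4.3.2.** *Every vertex of $V_o$ that is mixed on $K$ lies in $X$.*

*Proof of Claim 4.3.2.* Let $v$ be a counterexample. We show that $(X\cup\{v\},K,Z)$ is a seed. By Claim 4.3.1, only (S3) needs checking. Suppose that $w$ violates it. Then $w$ is not mixed on $X^*$, and it distinguishes $v$ from every vertex of $X^*$. Moreover, $w\notin K\cup V_p\cup\{o,p\}$. There are three cases.

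Suppose that $w$ is mixed on $K$. Then $w\in V_o$, so $w$ is complete to $X^*$ and $w\not\sim v$. Since $v,w$ are both adjacent to $o$, their neighborhoods in $K$ are disjoint. For $x\in X$, the nonempty set $N(x)\cap K$ is comparable with both of these nonempty neighborhoods, and so it contains both. By (S4), $x$ has a nonneighbor $k\in K$ that is mixed on $Z^*$. Now $w,o,v$, together with $k$ and two vertices of $Z^*$, form a $2P_3$.

Suppose that $w$ is complete to $K$. As $w$ violates (S3), it is not in $V_0$, and so $w\sim o$. But then $w$ is adjacent to both $v$ and $x^+$, since each of them has a neighbor in $K$. This is a contradiction.

Finally, suppose that $w$ is anticomplete to $K$. By (S3), it is not mixed on $Z^*$. By (S4) and the choice of $k_0$, each of $v,x^+$ has a neighbor in $K$ that has a neighbor in $Z^*$. If $w$ were complete to $Z^*$, then $C_4$-freeness would make it nonadjacent to both $v$ and $x^+$. So $w$ is anticomplete to $Z^*$.

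Whichever of $v,x^-$ has the larger neighborhood in $K$ is mixed on $K$. By (S4), these two vertices therefore have a common nonneighbor $k\in K$ that is mixed on $Z^*$. The set $\{w,v,x^-\}$ induces a $P_3$. Together with $k$ and two vertices of $Z^*$, it gives a $2P_3$. ◆

**Claim 4.3.3.** *Every vertex mixed on $X$ lies in $K$.*

*Proof of Claim 4.3.3.* Let $v$ be a counterexample. By (S3), $K\cup\{v\}$ is a clique in $V_0$. Let $w$ be mixed on $K\cup\{v\}$ but not on $K$. We show that $w\in V_p$.

Take any $x\in X\cap N(v)$ and $x'\in X\setminus N(v)$. Both are mixed on $K$, so $C_4$-freeness gives the following:

- if $w$ is complete to $K$, then $w\not\sim x$;
- if $w$ is anticomplete to $K$, then $w\not\sim x'$.

Thus $w$ does not cover $X$, and Claim 4.3.1 gives $w\notin V_o$. Suppose that $w$ is adjacent to both $o$ and $p$. Then $w\sim x$, because $w,x$ have a common neighbor in $K\cup\{v\}$. Hence $w$ is mixed on $X$, contrary to (S3).

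Now suppose that $w\in V_0$. Let $k\in K$ be a nonneighbor of $x'$. Both $\{w,v,k\}$ and $\{x',o,p\}$ induce a $P_3$, so $w\sim x'$. Consequently, $w$ is complete to $K$ and $w\not\sim x$. Applying Proposition 3.1(b) to $K\cup\{v\}$ and to $K\cup\{w\}$, we get $N(x)\cap K=N(x')\cap K$. Since $x,x'$ were arbitrary, this contradicts (S1).

So $w\in V_p$. It follows that $(X,K\cup\{v\},Z)$ satisfies (S2), and therefore also (S3). It satisfies (S4) because each newly mixed vertex distinguishes $k_0$ from $v$, and both of these are mixed on $X^*$. Condition (S1) persists. This contradicts maximality. ◆

By (S2), the last two claims, and symmetry, $(X,K,Z)$ is a homogeneous triple. ∎

### 4.3 Quadrangles

A *quadrangle* is a tuple $(Y_1,Y_2,Y_3,Y_4)$ of disjoint, possibly empty cliques, indexed modulo four, such that $Y_i$ is anticomplete to $Y_{i+2}$ for all $i$, and no stable set meets all four cliques.

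**Lemma 4.4.** *Let $(Y_1,Y_2,Y_3,Y_4)$ be a quadrangle in a $C_4$-free graph. Then $Y_1\cup\dots\cup Y_4$ has an ordered partition into blocks such that:*

*(a) if $u\in Y_i$ and $v\in Y_{i+1}$ lie in different blocks, then $u\sim v$ if and only if the block of $u$ is the later one;*

*(b) every block with more than one vertex meets exactly three of the four cliques.*

*Proof.* For $u\in Y_i$ and $v\in Y_{i+1}$, draw an arc $u\to v$ if $u\sim v$, and an arc $v\to u$ otherwise. This orients the complete bipartite graph with sides $Y_1\cup Y_3$ and $Y_2\cup Y_4$. Let the blocks be its strong components, ordered so that arcs between blocks go from later to earlier. Then (a) holds.

No directed 4-cycle lies in just two cliques, by Proposition 3.1(b). No directed 4-cycle meets all four, since it would give a 4-hole or a stable set meeting all four cliques. A nontrivial block contains a directed cycle, and a shortest one has length four. By symmetry, suppose that this cycle meets $Y_1,Y_2,Y_3$. Let $S$ be the strong component containing it in the digraph induced by $Y_1\cup Y_2\cup Y_3$. It suffices to show that $S$ is a block.

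Set $A=S\setminus Y_2$. Join two vertices of $A$ in an auxiliary graph if their out-neighborhoods in $S\cap Y_2$ are incomparable, that is, if they lie on a common directed 4-cycle in $S$.

This auxiliary graph is connected. Indeed, let $A_1$ be the component of a vertex with minimal out-neighborhood, and let $K_1$ be the union of the out-neighborhoods of the vertices of $A_1$. The out-neighborhood of a vertex of $A\setminus A_1$ is comparable with each of these. It contains the minimal one, and so, by connectivity, it contains all of them. Hence no arc of $S$ leaves $A_1\cup K_1$, and $A_1=A$.

Two vertices joined in the auxiliary graph lie in different cliques. If some $u\in Y_4$ had an arc to one of them and an arc from the other, we would get a directed 4-cycle meeting all four cliques. So all arcs between $u$ and $S$ have the same direction. By the maximality of $S$, the same holds for every other vertex outside $S$.

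If $S$ is not a block, there is therefore an arc $v\to w$ outside $S$ such that $v$ receives arcs from $S$ and $w$ sends arcs to $S$. By maximality, one of $v,w$ lies in $Y_4$. By symmetry, the other lies in $Y_1$. Fix $z\in S\cap Y_3$; it has both an in-neighbor and an out-neighbor in $S\cap Y_2$. For a suitable $k\in S\cap Y_2$, one of $k\to v\to w\to z\to k$ and $z\to v\to w\to k\to z$ is then a directed 4-cycle meeting all four cliques, a contradiction. ∎

## 5 Large stable sets

The next lemma isolates the source of large stability number in our class.

**Lemma 5.1.** *There is a constant $m$ such that the vertex set of every $(2P_3,C_4)$-free graph $G$ without simplicial vertices can be partitioned into possibly empty sets $R,B,C$ satisfying the following:*

- *$R$ is the union of $m$ cliques;*
- *no vertex of $R$ is mixed on $B$ or on $C$;*
- *$\operatorname{cwd}(G[B\cup C])\le36$.*

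*Proof.* Let $S$ be the set of vertices that have five pairwise nonadjacent neighbors. For $u\in S$, a nonneighbor of $u$ is adjacent to at most one of these five. Hence $G\setminus N[u]$ is $P_3$-free, since a $P_3$ there would be anticomplete to $u$ and to two of the five. It follows that $S$ is a clique: if $u'\in S$ were nonadjacent to $u$, then $u'$ and two of its neighbors would form a $P_3$ outside $N[u]$.

If $G\setminus S$ contains an induced $P_3$, let $F$ be the closed neighborhood of one such path in $G\setminus S$. Otherwise, let $F=\emptyset$. Then $\alpha(G[F])\le12$, and $G\setminus(S\cup F)$ is $P_3$-free. Its components are cliques, which we call *pieces*. Each vertex of $F$ has neighbors in at most four pieces.

We will discard a bounded number of pieces. At each stage, $B$ is the union of the remaining pieces, $C=N(B)\cap F$, and $R=V(G)\setminus(B\cup C)$. By Proposition 3.1(c), the first assertion will then hold.

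**Claim 5.1.1.** *After discarding boundedly many pieces, $C$ is a clique.*

*Proof of Claim 5.1.1.* While possible, choose nonadjacent $c_i,d_i\in C$, with respective neighbors $g_i,h_i\in B$. Then discard all pieces that contain a neighbor of $c_i$ or $d_i$; there are at most eight.

If this goes on long enough, Ramsey's theorem gives 13 steps for which the adjacencies between $(c_i,d_i,g_i,h_i)$ and $(c_j,d_j,g_j,h_j)$ are the same for all $i<j$. Renumber these steps from 1. As $\alpha(G[F])\le12$, the $c_i$'s form a clique, and so do the $d_i$'s.

For $i\ne j$, the set $\{g_i,h_i\}$ is anticomplete to $\{c_j,d_j,g_j,h_j\}$. This follows from the construction and from the bound of four pieces per vertex of $F$. Also, $c_1d_2$ and $c_2d_1$ cannot both be edges, so by symmetry $c_i\not\sim d_j$ for $i<j$. Now $g_1,c_1,c_2$ and $h_3,d_3,d_4$ form a $2P_3$. ◆

Whenever fewer than two pieces remain, we discard them and are done. Otherwise, $S\cup C$ is not a clique, by Proposition 3.2.

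Let $C_1$ be the present set $C$. The sets $D_u=C_1\setminus N(u)$, for $u\in S$, are nested. Choose $c_0$ in the smallest nonempty one, and discard the pieces containing a neighbor of $c_0$. We claim that
$$\text{if } g\in B \text{ has a neighbor } c\in D_u, \text{ then } g\sim u \text{ and } g \text{ is complete to } C_1\setminus D_u. \tag{3}$$
The first assertion holds because $g,c,c_0$ is an induced path and $G\setminus N[u]$ is $P_3$-free. The second follows by applying Proposition 3.1(a) to $u,c$.

By (3), if $D_u\ne C_1$, then at most four pieces have a neighbor in $D_u$. Discard these pieces for the largest such $D_u$, if there is one. Now every $u\in S$ is complete to $C$ or satisfies $D_u=C_1$. Since $S\cup C$ is not a clique, some $v\in S$ is of the second kind.

Suppose that $g\in B$ has a neighbor $c\in C$. By (3), $g$ is adjacent to all vertices of $S$ of the second kind, including $v$. Applying Proposition 3.1(a) to $c,v$, we see that $g$ is complete to $S$.

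In fact, every vertex of $B$ has a neighbor in $C$. Otherwise, among the vertices of some piece with no neighbor in $C$, one with smallest neighborhood in $S$ would be simplicial. Thus $S$ is complete to $B$.

Let $w\in R\setminus S$. Then $w$ is anticomplete to $B$. If $w$ has a neighbor $c\in C$, then $w\not\sim v$, since $c,v$ have a common neighbor in $B$. As $G\setminus N[v]$ is $P_3$-free, $w$ is then complete to $C$. This proves the second assertion.

Finally, each $c\in C$ has neighbors in only one piece, by Proposition 3.1(a) applied to $c,v$. A piece and its neighborhood in $C$ form a quadrangle with two empty cliques. By Lemma 4.4 and Proposition 3.3(c), they induce a graph of clique-width at most 8. A second application of Proposition 3.3(c) gives $\operatorname{cwd}(G[B\cup C])\le36$. ∎

## 6 The limit graph

In this section and the next, suppose that Theorem 1.2 is false. Then there are $(2P_3,C_4)$-free graphs $G_n$, with no simplicial vertices and no large homogeneous triples, whose clique-width tends to infinity. Let $(R_n,B_n,C_n)$ be the partitions given by Lemma 5.1. By Proposition 3.3(b), $\operatorname{cwd}(G_n[R_n])$ also tends to infinity.

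### 6.1 Classes and links

We use standard facts about ultrapowers; see [2]. Let $\mathcal U$ be an ultrapower of the structure of hereditarily finite sets with respect to a nonprincipal ultrafilter on $\mathbb N$. Our sequences define a graph $G$ and sets $R,B,C$ in $\mathcal U$, together with $m$ cliques whose union is $R$. Let $\mathcal M$ be a countable elementary substructure of $\mathcal U$ containing these objects. We need three principles.

- **Transfer.** A first-order statement holds in $\mathcal U$ if and only if it holds for almost all $n$. In particular, our lemmas apply to $G$, with sets understood to be elements of $\mathcal U$. Among such sets, $G$ has no clique-cutset and no large homogeneous triple.
- **Elementarity.** If some object satisfies a first-order condition with parameters in $\mathcal M$, then some object of $\mathcal M$ does.
- **Saturation.** Countably many first-order conditions on a finite tuple can be satisfied simultaneously whenever every finite subfamily can.

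A *cell* is a subset of $V(G)$ that is an element of $\mathcal M$. The cells form a countable Boolean algebra. A set is *closed* if it is an intersection of cells. A *class* is a maximal set of vertices that no cell separates; classes are closed.

By saturation, if a first-order condition holds for all tuples from certain closed sets, then it holds for all tuples from suitable cells containing those sets. The neighborhood of a vertex of $\mathcal M$ is a cell, so such a vertex is mixed on no class.

From now on, "class" means a class contained in $R$. Every class is a clique. All vertices of $B$ have the same neighborhood in $R$, and this neighborhood is a cell; the same is true of $C$. Hence any vertex mixed on a class lies in $R$.

Two distinct classes are *linked* if they do not form a pure pair.

**Proposition 6.1.** *Let $X,K$ be linked classes.*

*(a) Every vertex of $X$ is mixed on $K$.*

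*(b) Every cell containing $X$ has a vertex in $\mathcal M$ that is complete to $K$, and a vertex in $\mathcal M$ that is anticomplete to $K$.*

*Proof.* Let $P\supseteq K$ be a cell. The vertices with a neighbor in $P$ form a cell, which meets $X$ and therefore contains it. By saturation, each vertex of $X$ has a neighbor in $K$. The same argument applies to nonneighbors. This proves (a).

For (b), shrink the given cell so that it is a clique, disjoint from a clique cell $P\supseteq K$. Choose, in $\mathcal M$, vertices of it with largest and smallest neighborhoods in $P$. The first has a neighbor in $K$, the second has a nonneighbor in $K$, and neither is mixed on $K$. ∎

We will use (a) freely. Together with Proposition 3.1(b), it shows that finitely many pairwise adjacent vertices, each mixed on a class $K$, have a common neighbor and a common nonneighbor in $K$.

**Lemma 6.2.** *No three classes are pairwise linked.*

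*Proof.* Suppose that $X,K,Z$ are pairwise linked. Choose disjoint clique cells $P_X,P_K,P_Z$ containing them.

We first show that no $u\in P_X$ is complete to $Z$ and anticomplete to $K$. If such a vertex exists, then $C_4$-freeness gives
$$x\sim k\sim z\ \Longrightarrow\ x\sim z\qquad(x\in X,\ k\in K,\ z\in Z).$$
Choose $x\in X$ and $k_1,k_2\in K$ with $x\sim k_1$ and $x\not\sim k_2$. Let $z\in Z$ be a common neighbor of $k_1,k_2$; then $x\sim z$. Choose a nonneighbor $x'\in X$ of $z$, and a neighbor $k_3\in K$ of $x'$. The implication gives $k_3\not\sim z$ and $x'\not\sim k_1$. By Proposition 3.1(b), $k_3\sim x$. But now $x,k_3,k_2,z$ is a 4-hole.

By symmetry, each vertex of $\mathcal M$ in one of our three cells is either *high* (complete to the other two classes) or *low* (anticomplete to both). Two low vertices in different cells are nonadjacent, since otherwise they form a 4-hole with an edge between the corresponding classes. Two high vertices in different cells are adjacent, since they are common neighbors of a nonadjacent pair.

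Consider tuples $(a,b,c,a')\in P_X\times P_K\times P_Z\times P_X$ with $a\sim b$, $b\not\sim c$, and $c\sim a'$. There is such a tuple in $X\times K\times Z\times X$, and its first and last vertices have a common nonneighbor in $K$.

Choose such a tuple in $\mathcal M$ minimizing $|(N(a)\cup N(a'))\cap P_K|$. These neighborhoods are nested, so $a,a'$ have a nonneighbor in $K$. Thus $a,a'$ are low, and hence $b,c$ are high. This contradicts $b\not\sim c$. ∎

For linked classes $X,K$, let $[X]_K$ be the union of all classes that are linked to $K$ and are equal or complete to $X$. By Lemma 6.2, these are the vertices of $N[X]$ that are mixed on $K$. By saturation, $[X]_K$ is closed.

**Proposition 6.3.** *Let $X,K$ be linked classes.*

*(a) Being equal or complete is an equivalence relation on the classes linked to $K$. Inequivalent classes are anticomplete to each other.*

*(b) Every class in $[X]_K$ is linked to every class in $[K]_X$. Hence $[X]_{K'}=[X]_K$ for every class $K'\subseteq[K]_X$.*

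*Proof.* By Lemma 6.2, only transitivity needs proof in (a). Suppose that $X_1,X_2,X_3$ are linked to $K$, that $X_2$ is complete to $X_1\cup X_3$, and that $X_1$ is anticomplete to $X_3$. A vertex of $K$, together with neighbors in $X_1,X_3$ and a nonneighbor in $X_2$, then forms a 4-hole.

For (b), let $X'\subseteq[X]_K$ and $K'\subseteq[K]_X$ be classes other than $X,K$, and fix $x'\in X'$. Choose successively $k\in K$, $x\in X$, and $k'\in K'$ with $x'\sim k$, $k\not\sim x$, and $x\sim k'$. By $C_4$-freeness, $x'\sim k'$. Making the three opposite choices instead gives $x'\not\sim k'$. ∎

### 6.2 Junctions

A *junction* is a triple $(X,K,Z)$ of distinct classes such that $X,Z$ are linked to $K$ and anticomplete to each other. Its *center* is $K$. A *square* is a tuple $(X_1,X_2,X_3,X_4)$ of distinct classes, indexed modulo four, in which consecutive classes are linked and opposite classes are anticomplete.

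**Proposition 6.4.** *If $(U,X,K)$ and $(X,K,Z)$ are junctions, then $(U,X,K,Z)$ is a square.*

*Proof.* There is a path $u,x,k,z$ through the four classes, and $u\not\sim z$ by $C_4$-freeness. So $U$ is not complete to $Z$. Now take nonadjacent $x\in X$ and $k\in K$. The vertex $x$ forms an induced $P_3$ with two vertices of $U$, and $k$ forms one with two vertices of $Z$. So $U$ is not anticomplete to $Z$. ∎

A *bridge* for a junction $(X,K,Z)$ is an edge $op$ such that $o$ is complete to $X$ and anticomplete to $K\cup Z$, while $p$ is complete to $Z$ and anticomplete to $K\cup X$.

**Proposition 6.5.** *Let $op$ be a bridge for junctions $(X,K,Z)$ and $(X,K',Z)$, where possibly $K=K'$. If $w,k,k'$ is an induced path with $k\in K$ and $k'\in K'$, then $w\in N[X\cup Z]$.*

*Proof.* Suppose otherwise, and choose $x\in X$ nonadjacent to $k,k'$. Since $x,o,p$ and $w,k,k'$ do not form a $2P_3$, the vertex $w$ is adjacent to $o$ or $p$. If $w\sim o$, then $w,o,x',k$ is a 4-hole for any neighbor $x'\in X$ of $k$. The case $w\sim p$ is symmetric. ∎

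The next lemma is the central step of the proof.

**Lemma 6.6.** *Every junction extends to a square.*

*Proof.* Suppose that $(X,K,Z)$ does not. By Propositions 6.3 and 6.4,
$$\text{every vertex mixed on } X \text{ or on } Z \text{ covers } K. \tag{4}$$

**Claim 6.6.1.** *The junction has a bridge.*

*Proof of Claim 6.6.1.* Choose an induced path $z,k,k'$ with $z\in Z$ and $k,k'\in K$. Choose $x,x_1\in X$, with $x$ anticomplete and $x_1$ complete to $\{k,k'\}$. Let $A$ be the vertex set of the component of $G\setminus N[\{z,k,k'\}]$ containing $x$. Since $G$ is $2P_3$-free, $A$ is a clique. By (4), each vertex of $A$ covers $X$ and is anticomplete to $Z$.

Let $D$ be the set of vertices of $N(A)$ adjacent to $k$ or $k'$. We show that $D$ is a clique. By Proposition 3.1(a), $D\subseteq N[x_1]$. Hence
$$D\subseteq[X]_K\cup[K]_X\cup T,$$
where $T$ is the set of vertices complete to $X\cup K$.

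The sets $[X]_K$, $[K]_X$, and $T$ are cliques. A vertex of $[X]_K$ has a neighbor in $K$, and that neighbor has a nonneighbor in $X$. So Proposition 3.1(a) shows that $T$ is complete to $[X]_K$. Similarly, $T$ is complete to $[K]_X$.

It remains to consider $u\in D\cap[X]_K$ and $u'\in D\cap[K]_X$. Let $a\in A$ be a neighbor of $u'$. If $u\sim a$, then $u,u'$ are common neighbors of $a$ and one of $k,k'$, and so $u\sim u'$.

Suppose instead that $u\not\sim a$. Then $a\notin[X]_K$, so $a$ is anticomplete to $K$. A common nonneighbor of $u,x$ in $K$ forms an induced $P_3$ with two vertices of $Z$. This path is anticomplete to the induced path $u,x,a$, a contradiction. Thus $D$ is a clique.

The set $N(A)$ separates $x$ from $z$, so it is not a clique. Choose $p\in N(A)\setminus D$ and a neighbor $o\in A$ of $p$. Then $p\sim z$. By (4), $p$ covers $Z$ and is not mixed on $X$. Since $p,x_1,k,z$ is not a 4-hole, $p$ is anticomplete to $X$.

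If $o$ has a neighbor in $K$, then $o\in[X]_K$. If $p$ has one, then $p\in[Z]_K$. These two sets are anticomplete to each other, so at most one of $o,p$ has a neighbor in $K$. If exactly one does, say $o\sim k_1\in K$, then $o,k_1,z_1,p$ is a 4-hole for any neighbor $z_1\in Z$ of $k_1$. So $op$ is a bridge. ◆

Fix a bridge $op$, and use the notation of subsection 4.2. We have $X\subseteq V_o$, $K\subseteq V_0$, and $Z\subseteq V_p$.

**Claim 6.6.2.** *Every vertex mixed on $K$ lies in $V_o\cup V_p$. Every vertex mixed on $X$ or $Z$ lies in $V_0$.*

*Proof of Claim 6.6.2.* Let $w$ have a neighbor $k$ and a nonneighbor $k'$ in $K$. By Proposition 6.5 and symmetry, we may assume that $w\in[X]_K$. Then $w$ is anticomplete to $Z$. Since $k,p$ have a common neighbor in $Z$, we get $w\not\sim p$. Choose $z\in Z$ nonadjacent to $k,k'$. The paths $w,k,k'$ and $z,p,o$ force $w\sim o$. Thus $w\in V_o$.

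Now let $w$ have a neighbor $x$ and a nonneighbor $x'$ in $X$. We may assume that $w\notin K$, so that $w$ is complete to $K$, by (4). As $x'$ has a neighbor in $K$, $C_4$-freeness gives $w\not\sim o$. Since $w,x,o,p$ is not a 4-hole, also $w\not\sim p$. The argument for $Z$ is symmetric. ◆

Taking nonneighbors and neighbors alternately, choose $k_1,x_1,k_2,x_2,\dots$, with $k_i\in K$ and $x_i\in X$, such that $k_i\not\sim x_i\sim k_{i+1}$. The neighborhoods of the $k_i$'s in $X$ strictly increase. Do the same with $Z$.

We obtain finite sets $X_0\subseteq X$, $K_0\subseteq K$, and $Z_0\subseteq Z$ satisfying (S1), where $K_0$ contains 34 pairwise nontwin vertices. Choose $x^+\in X$ and $z^+\in Z$ complete to $K_0$, choose $x^-\in X$ and $z^-\in Z$ anticomplete to $K_0$, and fix $k_0\in K_0$.

Now (S4) is immediate, while (S2) and (S3) follow from Claim 6.6.2 and (4). So $(X_0,K_0,Z_0)$ is a seed. By Lemma 4.3, $G$ has a large homogeneous triple, a contradiction. ∎

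### 6.3 Squares

**Lemma 6.7.** *For every square $(X_1,X_2,X_3,X_4)$, there are disjoint closed cliques $L_i\supseteq X_i$ in $R$ such that:*

*(a) choosing one class from each $L_i$ always gives a square;*

*(b) no stable set meets all four $L_i$'s;*

*(c) every vertex mixed on $L_i$ lies in $L_{i-1}\cup L_{i+1}$.*

*Proof.* Let $X'\subseteq[X_2]_{X_3}$ be a class. Then $(X',X_3,X_4)$ and $(X_3,X_4,X_1)$ are junctions. By Proposition 6.4, replacing $X_2$ by $X'$ gives another square. By symmetry, we may therefore define
$$L_i=[X_i]_{X_{i+1}}=[X_i]_{X_{i-1}}.$$
Replacing one $X_i$ by a class of $L_i$ changes none of these four sets. This proves (a).

Choose disjoint clique cells $Y_i\supseteq L_i$, with opposite cells anticomplete. By Proposition 6.1(b), $Y_i$ has a vertex in $\mathcal M$ that is complete to $X_{i+1}$. This vertex is anticomplete to $X_{i-1}$, since otherwise it would form a 4-hole with a path through the other three classes. The same holds with $i+1$ and $i-1$ exchanged.

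For (b), suppose that $\{x_1,x_2,x_3,x_4\}$ is stable, with $x_i\in L_i$. By (a), we may assume that $x_i\in X_i$. As above, choose $y\in Y_1$ complete to $X_2$, and $y'\in Y_3$ complete to $X_4$. Then $x_1,y,x_2$ and $x_3,y',x_4$ form a $2P_3$.

For (c), suppose that $w\notin L_1\cup L_3$ has a neighbor $k$ and a nonneighbor $k'$ in $L_2$. Let $K,K'$ be the classes of $k,k'$. We claim that $w$ is anticomplete to $X_1\cup X_3$.

If $w$ is mixed on $K$ or $K'$, this follows from Proposition 6.3(a). Otherwise, $w$ is complete to $K$ and anticomplete to $K'$. Each vertex of $X_1\cup X_3$ has a nonneighbor in $K$ and a neighbor in $K'$, so the claim follows from $C_4$-freeness.

However, the second paragraph gives two vertices of $Y_4$ that form a bridge for both $(X_1,K,X_3)$ and $(X_1,K',X_3)$. This contradicts Proposition 6.5. ∎

## 7 Clique-width

We keep the notation of section 6. A cell $W\subseteq R$ is *isolated* if no class inside $W$ is linked to a class outside $W$.

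**Lemma 7.1.** *Every class $K$ lies in an isolated cell $W$ with $\operatorname{cwd}(G[W])\le140$.*

*Proof.* Suppose first that $K$ is linked to no class, and let $P\subseteq R$ be a clique cell containing $K$. By saturation, there is a cell $W$, with $K\subseteq W\subseteq P$, on which no vertex outside $P$ is mixed. This cell is isolated and is a clique.

Now let $K$ be linked to $X$. We choose closed cliques $L_1,\dots,L_4$, whose union $L$ contains $K$, in one of two ways.

- *Pair case: no class in $[X]_K\cup[K]_X$ is the center of a junction.* Set $L_1=[X]_K$, $L_2=[K]_X$, and $L_3=L_4=\emptyset$.
- *Square case: some such class is the center of a junction.* Extend that junction to a square by Lemma 6.6, and take the sets from Lemma 6.7. Their union contains $K$, by Lemma 6.7(c).

In either case, classes in consecutive $L_i$'s are linked, and no class in $L$ is linked to a class outside $L$.

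By saturation, there is a quadrangle of cells $Y_i\supseteq L_i$ in $R$, with $Y_i=\emptyset$ whenever $L_i=\emptyset$. Let $Y$ be their union. Choose in $\mathcal M$ an ordered partition of $Y$ as in Lemma 4.4, and let $\pi(v)$ be the position of the block containing $v$. Let $J$ be the intersection of all intervals in $\mathcal M$ that contain $\pi(K)$.

**Claim 7.1.1.** $\pi^{-1}(J)=L$.

*Proof of Claim 7.1.1.* Let $j\in\mathcal M$ be a position. Each class in $Y$ lies entirely before, at, or after $j$. By Lemma 4.4(a), the same alternative holds for any two linked classes, and hence for all classes in $L$.

These classes cannot all lie at position $j$. In the pair case, blocks are single vertices. In the square case, $L$ meets all four cliques. Thus $\pi(L)\subseteq J$, and $J$ contains no element of $\mathcal M$.

Conversely, let $v\in Y_i$ satisfy $\pi(v)\in J$. Choose $h\in\{i-1,i+1\}$ and a class $X'\subseteq L_h$. Let $P$ be any cell with $X'\subseteq P\subseteq Y_h$. The minimum and maximum of $\pi$ on $P$ belong to $\mathcal M$, so they lie strictly before and strictly after $J$, respectively. By Lemma 4.4(a), $v$ is mixed on $P$. By saturation, $v$ is mixed on $X'$, and so $v\in L$. ◆

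By the claim and saturation, there is an interval $I\in\mathcal M$ containing $J$ such that the cell $W=\pi^{-1}(I)$ has the following properties:

- no vertex outside $Y$ is mixed on a class in $W$;
- in the square case, no vertex outside $Y$ is mixed on any $W\cap Y_i$.

Indeed, a failure of either property is witnessed by three vertices. If there were witnesses for every $I$, saturation would give witnesses with $L$ in place of $W$. This contradicts the choice of $L$ or Lemma 6.7(c).

By Lemma 4.4(a), no vertex of $Y\setminus W$ is mixed on any $W\cap Y_i$. So $W$ is isolated.

Blocks with more than one vertex occur only in the square case. By Lemma 4.4 and the second property above, each such block in $W$ is the union of a homogeneous triple of $G$. It therefore has at most 33 twin classes, and its clique-width is at most 34. Proposition 3.3(c) now gives $\operatorname{cwd}(G[W])\le4\cdot34+4=140$. ∎

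*Proof of Theorem 1.2.* By Lemma 7.1 and saturation, $R$ is covered by finitely many isolated cells of clique-width at most 140. Differences of isolated cells are isolated, so we may assume that these cells $W_1,\dots,W_s$ are disjoint.

This partition has a finite refinement into cells in which parts of different $W_i$'s form pure pairs. Otherwise, for every finite family of cells, there would be two vertices in one $W_i$, separated by no cell of the family, that are distinguished by a vertex of another $W_j$. Saturation would then give a link between different $W_i$'s.

Let $\ell\in\mathbb N$ be the number of parts of the refinement. By Proposition 3.3(b), $\operatorname{cwd}(G[R])\le140\ell$. By transfer, $\operatorname{cwd}(G_n[R_n])\le140\ell$ for infinitely many $n$, a contradiction. ∎

## 8 Coloring $(2P_3,C_4)$-free graphs

For each fixed $c$, Graph Coloring can be solved in polynomial time for graphs of clique-width at most $c$, even when no clique-width expression is supplied [8, 11].

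*Proof of Theorem 1.1.* Given $(G,k)$, repeat the following steps for as long as one applies.

1. If $G$ has a simplicial vertex $v$, answer "no" if its degree is at least $k$, and delete $v$ otherwise.
2. If $G$ has a large homogeneous triple, replace $G$ by the graph $G'$ of Lemma 4.2.

Each step takes polynomial time, preserves $(2P_3,C_4)$-freeness and the answer, and decreases $|V(G)|+|E(G)|$. If no vertices remain, answer "yes." Otherwise, the remaining graph has clique-width at most $c$ by Theorem 1.2, and we apply the result quoted above. ∎

For completeness, we include the matching hardness result. It is in the spirit of the hardness theorem of Gaspers, Huang, and Paulusma [5], and we claim no novelty for it.

**Proposition 8.1.** *Graph Coloring is NP-complete for $(3P_3,C_4)$-free graphs.*

*Proof.* We reduce from Vertex Cover. Let $H$ be an $n$-vertex graph, and let $1\le t<n$. Make $K=V(H)$ a clique, and add a disjoint clique $A$ of size $t$. For each edge $e$ of $H$, add a clique $U_e$ of size $n-t$, complete to $A$. Also add a vertex $w_e$, complete to $U_e\cup(K\setminus e)$. There are no other edges.

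In an $n$-coloring, identify the colors with the vertices of $K$. Each $U_e$ uses exactly the colors not used on $A$. So $w_e$ can be colored if and only if an end of $e$ is a color used on $A$. The graph is therefore $n$-colorable if and only if $H$ has a vertex cover of size $t$.

A hole contains no pair of twins. Thus a hole through $A$ or some $U_e$ has length at least six. The remaining vertices induce a split graph, so there is no 4-hole. Finally, every induced $P_3$ meets one of the two cliques $A,K$, so there is no induced $3P_3$. ∎

**Corollary 8.2.** *Graph Coloring for $(sP_3,C_4)$-free graphs is solvable in polynomial time if $s\le2$, and is NP-complete if $s\ge3$.*

We have not determined the complexity of coloring the larger class of $(P_7,C_4)$-free graphs. Lemma 4.2 extends to that class, but Lemmas 4.3 and 5.1 and the analysis of junctions rely on $2P_3$-freeness. It would also be useful to have a proof of Theorem 1.2 that gives an explicit value of $c$.

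## References

[1] K. Cameron, S. Huang, I. Penev, and V. Sivaraman. The class of $(P_7,C_4,C_5)$-free graphs: decomposition, algorithms, and $\chi$-boundedness. *J. Graph Theory* 93 (2020).

[2] C. C. Chang and H. J. Keisler. *Model Theory*, third edition. North-Holland, 1990.

[3] M. Chudnovsky and A. Ovetsky. Coloring quasi-line graphs. *J. Graph Theory* 54 (2007).

[4] A. M. Foley, D. J. Fraser, C. T. Hoàng, K. Holmes, and T. P. LaMantia. The intersection of two vertex coloring problems. *Graphs Combin.* 36 (2020).

[5] S. Gaspers, S. Huang, and D. Paulusma. Colouring square-free graphs without long induced paths. *J. Comput. System Sci.* 106 (2019).

[6] A. D. King and B. A. Reed. Claw-free graphs, skeletal graphs, and a stronger conjecture on $\omega$, $\Delta$, and $\chi$. *J. Graph Theory* 78 (2015).

[7] V. V. Lozin and D. S. Malyshev. Vertex coloring of graphs with few obstructions. *Discrete Appl. Math.* 216 (2017).

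[8] S. Oum and P. Seymour. Approximating clique-width and branch-width. *J. Combin. Theory Ser. B* 96 (2006).

[9] I. Penev. The class of $(2P_3,C_4,C_6)$-free graphs, part I: $(2P_3,C_4,C_6)$-free graphs that contain an induced $C_7$ or an induced $T_0$. arXiv:2511.10889.

[10] I. Penev. The class of $(2P_3,C_4,C_6)$-free graphs, part II: $(2P_3,C_4,C_6,C_7,T_0)$-free graphs. arXiv:2511.10895.

[11] M. Rao. MSOL partitioning problems on graphs of bounded treewidth and clique-width. *Theoret. Comput. Sci.* 377 (2007).

[12] C. Robin and A. Talon. A program to find families of graphs in Free$\{C_4,4K_1\}$ with bounded clique width. arXiv:2606.17307.

[13] A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency*. Springer, 2003.

[14] S. Wagon. A bound on the chromatic number of graphs without certain induced subgraphs. *J. Combin. Theory Ser. B* 29 (1980).
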